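\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of extinction\\ in linear competition processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a linear competition process, finitely many populations reproduce at a common rate and kill members of other populations at linear rates. Popov, Shcherbakov and Volkov proved that, almost surely, no two interacting populations both survive. We give a short proof of their theorem. Two copies of the process whose initial states differ by one individual are coupled so that their difference is an autonomous Markov chain. A second moment estimate shows that this difference can outgrow both copies, and L\'evy's zero--one law turns this into almost sure extinction. One argument covers all interaction matrices, and it uses neither eigenvalues nor Lyapunov functions. It also gives almost sure extinction for the related P\'olya urn with removals.
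\end{abstract}

\section{Introduction}

Competition processes, which go back to Reuter~\cite{Reuter}, are systems of birth-and-death processes in which each population raises the death rates of others. The first question about such a system is which populations survive. For the \emph{linear} competition process the answer was found by Popov, Shcherbakov and Volkov~\cite{PSV}: however weak the interaction, populations keep dying out until those that remain do not interact at all. A two-population model with immigration had been treated earlier in~\cite{SV}, by a moment method adapted from Freedman~\cite{Freedman}.

The difficulty is to show that at least one population dies out. When the interaction is weak, there may be a direction in which all the populations grow together on average, and one has to prove that the process cannot follow it. The proof in~\cite{PSV}, which is the only one we know of, reduces the problem to a single directed edge and to irreducible interaction matrices. In the irreducible case it separates strong from weak interaction by means of the Perron--Frobenius eigenvalue. Weak interaction is then handled with a large deviation estimate near the boundary, a lower bound on the fluctuations away from it, a law of the iterated logarithm and two Lyapunov functions.

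The purpose of this paper is to give a proof that needs none of these steps. Let $p(x)$ be the probability that some population dies out when the initial state is $x$. We show that, for some type $i$,
\[
p(x)+p(x+e_i)\quad\text{is bounded away from zero, uniformly in }x.
\]
If no population ever dies out, then $p$ tends to zero along the trajectory, although the trajectory makes infinitely many steps from some $x$ to $x+e_i$. The bound makes this impossible. To prove the bound, we run the process from $x$ and from $x+e_i$ simultaneously. Since the rates are linear, the difference of the two copies evolves, until the first extinction, as a Markov chain whose law \emph{does not depend on $x$}. With positive probability this chain becomes too large to be the difference of the two copies.

The strategy is borrowed from Ahlberg, Griffiths, Janson and Morris~\cite{AGJM}. In their study of competing urns they follow separately the effect of a single birth, obtain a probability bound that is uniform in the initial state, and conclude by L\'evy's zero--one law. In their setting the perturbation is an ordinary branching process, whereas here it has particles of both signs. A signed process of this kind on a cycle was analysed by Ahlberg and Fransson~\cite{AF}, using its explicit eigenvectors. The second moment formula that we use is the usual one for multi-type branching processes (cf.~\cite{AN}). Our contribution is to apply the strategy to the competition process, with an elementary growth estimate for the signed process that holds for every interaction matrix.

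Section~\ref{sec-main} contains the definitions and the statements, and Section~\ref{sec-prelim} two preparatory lemmas. In Section~\ref{sec-proofs} the theorems are deduced from the finiteness of the first extinction time, which is established in Section~\ref{sec-lemmas}.

\section{The model and the main result}\label{sec-main}

Fix $N\ge1$ and let $V=\{1,\dots,N\}$. We write $e_1,\dots,e_N$ for the standard basis of $\R^N$, $\|x\|$ for the Euclidean norm and $|x|=\sum_i|x_i|$. The notation $x>0$ means that every coordinate of $x$ is positive, and $x^+$ is the coordinatewise positive part. A \emph{Yule process} with parameter $\lambda$ jumps from $k$ to $k+1$ at rate $\lambda k$. When it starts from $k$, its value at time $t$ has mean $ke^{\lambda t}$ and finite moments of all orders.

\begin{definition}
Let $\alpha>0$, and let $A=(a_{ij})$ be an \emph{interaction matrix}, that is, an $N\times N$ matrix with $a_{ij}\ge0$ and $a_{ii}=0$. The \emph{linear competition process} (LCP) is the continuous time Markov chain $X(t)\in\Z_+^N$ with transitions
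\begin{equation}\label{rates}
x\to x+e_i\ \text{ at rate }\alpha x_i,
\qquad
x\to x-e_i\ \text{ at rate }1_{\{x_i>0\}}\sum_{j}a_{ij}x_j .
\end{equation}
Its embedded jump chain is denoted by $\zeta(n)$, $n\in\Z_+$.
\end{definition}

A component that reaches zero stays there. Let $G$ be the directed graph on $V$ with an edge $j\to i$ whenever $a_{ij}>0$. A vertex $w$ is \emph{reachable} from $v$ if $w=v$ or there is a directed path from $v$ to $w$. A non-empty induced subgraph is \emph{strongly connected} if its vertices are reachable from one another within it. It is a \emph{source subgraph} if no edge enters it from outside.

\begin{definition}\label{D-adm}
A set $\cI\subseteq V$ is \emph{admissible} if
\begin{itemize}
\item[(a)] it is \emph{non-interacting}: $a_{ij}=0$ for all $i,j\in\cI$;
\item[(b)] it meets every strongly connected source subgraph of $G$.
\end{itemize}
\end{definition}

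The following is the main theorem of~\cite{PSV}.

\begin{theorem}\label{T1}
Suppose that $X(0)=\zeta(0)>0$. Let $\tau$ be the first time at which the set $\{i:X_i(t)>0\}$ is non-interacting, and let $\cI$ be this set at time $\tau$.
\begin{itemize}
\item[\rm(i)] With probability one, $\tau<\infty$, the set $\cI$ is admissible, and
\[
\lim_{t\to\infty}X_i(t)=\lim_{n\to\infty}\zeta_i(n)=
\begin{cases}\infty,& i\in\cI,\\ 0,& i\notin\cI.\end{cases}
\]
Given the history up to time $\tau$, the components in $\cI$ continue as independent Yule processes with parameter $\alpha$, and their jump chain is the classical P\'olya urn.
\item[\rm(ii)] The set $\cI$ equals any given admissible set with positive probability.
\end{itemize}
\end{theorem}

\begin{remark}
In the arXiv version of~\cite{PSV}, condition (b) is printed without the word ``source''. The word is needed in~(i): if $G$ is the single edge $1\to2$, then $\cI=\{1\}$. Omitting it from~(ii) only gives a weaker assertion.
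\end{remark}

The urn of~\cite{PSV} is defined when $\alpha$ and all $a_{ij}$ are integers. Here and below we put
\[
B=\alpha I-A,
\]
where $I$ is the identity matrix. At each step a type $j$ is drawn with probability $Y_j(n)/|Y(n)|$, and then $Y(n+1)=(Y(n)+Be_j)^+$. Thus $\alpha$ balls of type $j$ are added, and up to $a_{ij}$ balls of each other type $i$ are removed.

\begin{theorem}\label{T2}
Suppose that $Y(0)>0$. With probability one, after finitely many steps the types present in the urn form an admissible set. From then on the urn is a classical P\'olya urn in which $\alpha$ balls are added at each step, and the number of balls of each remaining type tends to infinity.
\end{theorem}

\begin{example}
Let $N=3$ and $a_{12}=a_{21}=a_{23}=a_{32}=1$, the other entries being zero. The admissible sets are $\{1\}$, $\{2\}$, $\{3\}$ and $\{1,3\}$, and for the LCP all four occur. If the urn starts from $(1,1,1)$, its first step leaves either $\{2\}$ or $\{1,3\}$. So part~(ii) of Theorem~\ref{T1} does not carry over to the urn for every initial state.
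\end{example}

\section{Preliminaries}\label{sec-prelim}

\subsection{The model graph}

\begin{lemma}\label{L-graph}
A set $\cI\subseteq V$ satisfies condition {\rm(b)} of Definition~\ref{D-adm} if and only if every vertex is reachable from some vertex of $\cI$.
\end{lemma}

\begin{proof}
A path cannot enter a source subgraph from outside, which proves the ``if'' part. For the converse, let $W(v)$ be the set of vertices from which $v$ is reachable. Given $v$, choose $u\in W(v)$ for which $W(u)$ is smallest. No edge enters $W(u)$. Every $w\in W(u)$ satisfies $W(w)\subseteq W(u)$, hence $W(w)=W(u)$ by minimality. So $W(u)$ induces a strongly connected source subgraph. It therefore meets $\cI$, and so does $W(v)\supseteq W(u)$.
\end{proof}

\subsection{The signed process}

We describe the dynamics by a finite list of \emph{moves} $(j,v,c)$, each meaning that every individual of type $j$ adds the vector $v$ to the state at rate $c$. As long as $X>0$, the LCP is given by the moves
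\begin{equation}\label{moves}
(j,e_j,\alpha)\quad\text{and}\quad(j,-e_i,a_{ij}),\qquad i\ne j.
\end{equation}
The \emph{signed process} is the Markov chain on $\Z^N$ in which each move $(j,v,c)$ produces the transition
\begin{equation}\label{signed}
z\to z+\sgn(z_j)\,v\quad\text{at rate }c|z_j| .
\end{equation}
Its drift is linear on the whole of $\Z^N$:
\begin{equation}\label{drift}
\sum_{(j,v,c)}c|z_j|\sgn(z_j)\,v=\sum_{(j,v,c)}c\,z_jv=Bz .
\end{equation}
Let $Z^i$ be the signed process started from $e_i$, and define
\[
\phi(t)=\max_{i}\E\|Z^i(t)\| .
\]

Fix $\kappa$ such that $\sum_{(j,v,c)}c|z_j|\le\kappa\|z\|$ for all $z$. After $n$ jumps we have $\|Z^i\|\le n+1$. Hence one plus the number of jumps of $Z^i$ is stochastically dominated by a Yule process with parameter $\kappa$ started from~$1$. It follows that $Z^i$ does not explode, that $\phi(t)\le e^{\kappa t}$, and that $\sup_{s\le t}\|Z^i(s)\|$ has finite moments of all orders. In particular, $\phi$ is continuous by dominated convergence, and Dynkin's formula applies to polynomials in $z$ whose coefficients are smooth in time.

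The LCP does not explode either. The total $|X|$ increases by one at rate $\alpha|X|$, and all other jumps decrease it. Comparison with a Yule process therefore gives
\begin{equation}\label{X-bound}
\E\|X(t)\|\le\E|X(t)|\le|X(0)|\,e^{\alpha t}.
\end{equation}

\begin{lemma}\label{L-moments}
For all $i$ and $t\ge0$,
\begin{align}
\|e^{tB}e_i\|&\le\phi(t),\label{first}\\
\E\|Z^i(t)\|^2&\le\phi(t)^2+\kappa\int_0^t\phi(t-s)^2\,\phi(s)\,ds.\label{second}
\end{align}
\end{lemma}

\begin{proof}
Fix $t$. By~\eqref{drift}, the process $M(s)=e^{(t-s)B}Z^i(s)$, $0\le s\le t$, is a martingale. Hence $\E Z^i(t)=e^{tB}e_i$, which gives~\eqref{first}. In Dynkin's formula for $\|M(s)\|^2$ the first order terms cancel, again by~\eqref{drift}, and we are left with
\[
\E\|Z^i(t)\|^2=\|e^{tB}e_i\|^2+\int_0^t\sum_{(j,v,c)}c\,\E|Z^i_j(s)|\;\|e^{(t-s)B}v\|^2\,ds .
\]
Each $v$ is a basis vector up to sign, so $\|e^{(t-s)B}v\|\le\phi(t-s)$ by~\eqref{first}. Finally, $\sum_{(j,v,c)}c\,\E|Z^i_j(s)|\le\kappa\phi(s)$.
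\end{proof}

\section{Proofs of theorems}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{T1}}

Let $\sigma$ be the first time at which some component of $X$ equals zero. The theorem rests on the following lemma, which is proved in Section~\ref{sec-ext}.

\begin{lemma}\label{L-ext}
If $A\ne0$, then $\P(\sigma<\infty)=1$ for every initial state.
\end{lemma}

(i) While the set of positive components equals $S$, these components form an LCP with interaction matrix $(a_{ij})_{i,j\in S}$. If this matrix is non-zero, then by Lemma~\ref{L-ext} and the strong Markov property one of them almost surely dies out. This can happen fewer than $N$ times, so $\tau<\infty$ almost surely. After time $\tau$ all death rates in~\eqref{rates} vanish. The components in $\cI$ are then independent Yule processes, so they tend to infinity and their jump chain is the P\'olya urn.

It remains to check that $\cI$ satisfies~(b). If component $i$ dies out, then its death rate was positive just before that moment. So there is an edge $j\to i$ such that component $j$ outlives component $i$. Repeating this argument, we trace a path backwards from $i$ to a vertex of $\cI$. Hence $\cI$ is admissible by Lemma~\ref{L-graph}.

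(ii) Let $J$ be admissible, and let $d(i)$ be the length of a shortest directed path from $J$ to $i$. It is finite by Lemma~\ref{L-graph}. List the vertices outside $J$ in non-increasing order of $d$. Each listed vertex $i$ has an incoming edge $j\to i$ with $d(j)=d(i)-1$, and this $j$ either belongs to $J$ or comes later in the list. Consider the finite sequence of downward jumps that takes the listed components to zero, one component after another. Each of these jumps has a positive rate when its turn comes. So the process begins with this sequence with positive probability, and in that case $\cI=J$. \qed

\subsection{Proof of Theorem~\ref{T2}}

The counterpart of Lemma~\ref{L-ext} is proved in Section~\ref{sec-urn}.

\begin{lemma}\label{L-urn}
If $A\ne0$, then with probability one some component of $Y(n)$ reaches zero, whatever the initial state.
\end{lemma}

Given this lemma, the proof of Theorem~\ref{T1}(i) applies to the urn. Indeed, the types still present form an urn of the same kind. Also, a type $i$ can only disappear when a type $j$ with $a_{ij}>0$ is drawn, and then $j$ outlives $i$. \qed

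\section{Proofs of lemmas}\label{sec-lemmas}

We use two classical results of L\'evy~\cite[Theorems 14.2 and 12.15]{Williams}, valid for any filtration $(\F_n)$. The \emph{zero--one law} says that $\P(E\mid\F_n)\to1_E$ almost surely for every $E\in\F_\infty$. The \emph{conditional Borel--Cantelli lemma} says that if $E_n\in\F_n$, then infinitely many $E_n$ occur almost surely on the event $\{\sum_n\P(E_{n+1}\mid\F_n)=\infty\}$.

\subsection{Proof of Lemma~\ref{L-ext}}\label{sec-ext}

\paragraph{Step 1: the signed process grows faster than $e^{\alpha t}$.}
We show that there are a type $i$, a constant $K<\infty$ and times $t_n$ such that the numbers $m_n=\E\|Z^i(t_n)\|$ satisfy
\begin{equation}\label{good}
e^{-\alpha t_n}m_n\to\infty
\qquad\text{and}\qquad
\E\|Z^i(t_n)\|^2\le Km_n^2 .
\end{equation}

First, the matrices $e^{-tA}$, $t\ge0$, are unbounded. Indeed, $\det e^{-tA}=e^{-t\tr A}=1$, so if they were bounded, their inverses $e^{tA}$ would be bounded by Cramer's rule. But $e^{tA}\ge tA$ entrywise, and $A\ne0$. Since $e^{tB}=e^{\alpha t}e^{-tA}$, it follows from~\eqref{first} that
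\begin{equation}\label{unbounded}
\sup_{t\ge0}e^{-\alpha t}\phi(t)=\infty .
\end{equation}

Consequently $\gamma=\limsup_{t\to\infty}t^{-1}\log\phi(t)$ is at least $\alpha$, and it is finite because $\phi$ grows at most exponentially. Put $\delta=\max(\alpha,2\gamma/3)$. Either $\delta=\alpha$ or $\delta<\gamma$, so $e^{-\delta t}\phi(t)$ is unbounded. On the other hand $2\delta>\gamma$, so
\[
K:=1+\kappa\int_0^\infty e^{-2\delta s}\phi(s)\,ds<\infty .
\]
Let $t_n$ be a point at which $e^{-\delta t}\phi(t)$ attains its maximum over $[0,n]$. Then
\[
e^{-\alpha t_n}\phi(t_n)\ge e^{-\delta t_n}\phi(t_n)\to\infty,
\qquad
\phi(t_n-s)\le e^{-\delta s}\phi(t_n)\quad\text{for }0\le s\le t_n .
\]
Substituting the last inequality into~\eqref{second} gives $\E\|Z^i(t_n)\|^2\le K\phi(t_n)^2$ for every $i$. After passing to a subsequence, the maximum defining $\phi(t_n)$ is attained at the same $i$ for all $n$. This proves~\eqref{good}.

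\paragraph{Step 2: two neighbouring states cannot both be safe.}
Let $p(x)=\P(\sigma<\infty\mid X(0)=x)$. We show that, with $i$ and $K$ from Step~1,
\begin{equation}\label{key}
p(x)+p(x+e_i)\ge 1/K\qquad\text{for all }x>0 .
\end{equation}

Define a Markov chain $(X,X',Z)$ started from $(x,x+e_i,e_i)$ as follows. Let $\rho$ be the first time at which $X$ or $X'$ has a zero component. Until time $\rho$, each move $(j,v,c)$ produces the transitions
\[
(X,X',Z)\to
\begin{cases}
(X+v,\;X'+v,\;Z)&\text{at rate }c\min(X_j,X'_j),\\
(X,\;X'+v,\;Z+v)&\text{at rate }c\,(X'_j-X_j)^+,\\
(X+v,\;X',\;Z-v)&\text{at rate }c\,(X_j-X'_j)^+.
\end{cases}
\]
After time $\rho$ the three processes run independently, $X$ and $X'$ according to~\eqref{rates} and $Z$ according to~\eqref{signed}.

The displayed transitions preserve the identity $Z=X'-X$, which therefore holds for $t<\rho$. Adding up the rates, we see that at all times $X$ and $X'$ jump with the rates~\eqref{rates}, and $Z$ jumps with the rates~\eqref{signed}. So $X$ and $X'$ are LCPs started from $x$ and $x+e_i$, while $Z$ has the law of $Z^i$. By~\eqref{X-bound}, the Cauchy--Schwarz inequality and~\eqref{good},
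\begin{align*}
m_n&\le\E\|X(t_n)\|+\E\|X'(t_n)\|+\E\big(\|Z(t_n)\|\,1_{\{\rho<\infty\}}\big)\\
&\le(2|x|+1)\,e^{\alpha t_n}+m_n\sqrt{K\,\P(\rho<\infty)} .
\end{align*}
Dividing by $m_n$ and letting $n\to\infty$, we obtain $\P(\rho<\infty)\ge1/K$. Since $\P(\rho<\infty)\le p(x)+p(x+e_i)$, this proves~\eqref{key}.

\paragraph{Step 3: $\sigma<\infty$ almost surely.}
Let $\F_n$ be generated by $\zeta(0),\dots,\zeta(n)$. Zero is absorbing for each component, so $\P(\sigma<\infty\mid\F_n)=p(\zeta(n))$. By the zero--one law,
\begin{equation}\label{levy}
p(\zeta(n))\to0\quad\text{almost surely on }\{\sigma=\infty\}.
\end{equation}
On the same event $\zeta_i(n)\ge1$ for all $n$, and therefore
\[
\P\big(\zeta(n+1)=\zeta(n)+e_i\mid\F_n\big)\ge\frac{\alpha}{\kappa\,(\|\zeta(0)\|+n)} .
\]
These bounds are not summable. By the conditional Borel--Cantelli lemma, almost surely on $\{\sigma=\infty\}$ we have $\zeta(n+1)=\zeta(n)+e_i$ for infinitely many $n$. For each such $n$, \eqref{key} gives $p(\zeta(n))+p(\zeta(n+1))\ge1/K$. This is incompatible with~\eqref{levy}, so $\P(\sigma=\infty)=0$. \qed

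\subsection{Proof of Lemma~\ref{L-urn}}\label{sec-urn}

Put $u_j=Be_j$. Following Athreya and Karlin~\cite{AK}, we view $Y$ as the jump chain of the continuous time process, again denoted by $X$, that jumps from $x$ to $(x+u_j)^+$ at rate $x_j$. The total $|X|$ jumps at rate $|X|$ and increases by at most $\alpha$ each time, so~\eqref{X-bound} still holds.

Replace the moves~\eqref{moves} by $(j,u_j,1)$, $j\in V$, and start $Z^i$ from $u_i$ instead of $e_i$. The drift identity~\eqref{drift} is unchanged. With $L=\max_j\|u_j\|$, the Yule comparison now gives $\phi(t)\le Le^{\kappa Lt}$. Lemma~\ref{L-moments} holds with $u_i$ in place of $e_i$ and with the same proof, since every jump vector is one of the starting points. We go through the three steps.

In Step~1 only~\eqref{unbounded} needs a further argument. Let $F(t)=e^{-tA}$. If $e^{-\alpha t}\phi(t)$ were bounded, then $F(t)B$ would be bounded by~\eqref{first}. Since $F'+\alpha F=FB$, we have
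\[
F(t)=e^{-\alpha t}I+\int_0^te^{-\alpha(t-s)}F(s)B\,ds .
\]
So $F$ would be bounded too, which was ruled out in Step~1.

In Step~2 we start from $(x,x+u_i,u_i)$, where $x>0$ and $x+u_i>0$. After each of the displayed transitions we take positive parts of $X$ and $X'$, but not of $Z$. This has no effect before time $\rho$, so $Z=X'-X$ for $t<\rho$ as before. The same computation, with $|x|+|x+u_i|$ in place of $2|x|+1$, gives $p(x)+p(x+u_i)\ge1/K$.

In Step~3, on $\{\sigma=\infty\}$, type $i$ is drawn at step $n+1$ with conditional probability at least $1/(|Y(0)|+\alpha n)$. Hence $Y(n+1)=Y(n)+u_i$ infinitely often, while $p(Y(n))\to0$. We conclude as before that $\P(\sigma=\infty)=0$. \qed

\end{document}
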